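# A row-by-row proof of the Checa–Feliu criterion for multiple positive zeros

Claude

*Autonomous unpublished manuscript*

**Abstract.** Checa and Feliu gave a linear feasibility criterion for an augmented vertically parametrized system to admit multiple positive zeros. The criterion is always necessary, and it is sufficient when a certain matrix induces a forest. We give a short, self-contained proof of their theorem in its general form, with arbitrary row and column partitions. On a forest the equations can be solved separately, and each equation is controlled by two numbers. The proof also shows that, on a forest, the auxiliary linear programs in the criterion can be dropped.

## 1. Introduction

An *augmented vertical system* has the form
$$F=\big(C(a\star x^M),\ Lx-b\big).$$
Here $C\in\mathbb R^{\bar s\times\bar m}$ has rank $\bar s$, the matrix $M\in\mathbb Z^{n\times\bar m}$ has columns $M_j$, and $L$ is a real matrix with $n$ columns and possibly no rows. The vector $a\star x^M$ has entries $a_jx^{M_j}$. The system *admits multiple positive zeros* if, for some $a\in\mathbb R^{\bar m}_{>0}$ and some $b$, it has two distinct zeros in $\mathbb R^n_{>0}$.

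**Previous results.** For reaction networks, tests for this property by linear inequalities go back to Feinberg [F], Ellison [E] and Ji [J]. Hernandez, Mendoza and de los Reyes [HMR] extended Ji's higher deficiency algorithm to power-law kinetics. Checa and Feliu [CF] extended it to all augmented vertical systems, weakened its hypotheses and simplified its exposition. Their main theorem is Theorem 1 below. I know of no other proof of it in this generality.

**What is new.** The theorem is theirs. The contribution of this paper is a simpler proof, which differs from theirs in three ways.

1. *Sufficiency is proved one row at a time.* In [CF, Lemma 3.9], one positive vector is fixed for all rows. An auxiliary matrix annihilating it is constructed and then deformed, in four cases, to satisfy further inequalities. The result is transported back to the true matrix by products along paths [CF, Theorem 3.11]. We let each row of the true system have its own solution, and glue these solutions (Lemma 2). No auxiliary matrix, deformation or transport identity is needed.

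2. *The case distinctions reduce to two numbers.* The sets $I^\pm$ and $\mathcal D_i$ in the criterion only record the relative position of $0$ and two numbers $\xi,\eta$ attached to a row (Lemma 3). A single termwise inequality replaces the two chains of estimates in [CF, Proposition 3.5], and it serves for both necessity and sufficiency.

3. *Merging proportional columns is addition of rays in the plane.* One chain of equivalences replaces the two separate constructions in [CF, Theorem 2.3].

Section 5 derives two simpler forms of the criterion from the same lemmas.

**Borrowed ideas.** The logarithmic substitution in Section 4 is standard; see [F] and [CF, Theorem 1.1]. The weighted averages and the $2\times2$ system in that section also occur in [CF]. Rescaling along a tree is classical in the theory of diagonal equivalence of matrices (see [SS]), and it underlies the path products of [CF]. No result from these sources is assumed in the proofs.

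## 2. The theorem

This section restates the definitions of [CF]. Inequalities between vectors are coordinatewise, and signs take values in $\{-1,0,1\}$. For a finite set $T\subset\mathbb R$, let $T^\circ$ be the open interval $(\min T,\max T)$ if $|T|\ge2$, and let $T^\circ=T$ otherwise. Put
$$\mathcal O_L=\{\delta\in\mathbb R^n:\ \operatorname{sign}\delta=\operatorname{sign}v\text{ for some }v\in\ker L\setminus\{0\}\}.$$
A matrix $B$ *induces a forest* if the bipartite graph joining row $i$ to column $k$ whenever $B_{ik}\ne0$ has no cycle.

**Partitions.** Order the columns of $C$ so that the first $\bar s$ are independent. Then $\ker C=\ker(\mathrm{id}\mid-\bar P)$ for a unique matrix $\bar P$. We index its rows by $1,\dots,\bar s$ and its columns by $\bar s+1,\dots,\bar m$.

Fix any partition $\tau_1,\dots,\tau_s$ of the rows of $\bar P$ into blocks of positively proportional rows. Fix any partition $\alpha_1,\dots,\alpha_\ell$ of its columns into blocks of proportional columns. Choosing a representative of each block gives a submatrix $P\in\mathbb R^{s\times\ell}$ with
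$$\bar P_{hj}=\gamma'_h\,\gamma_j\,P_{ik}\qquad(h\in\tau_i,\ j\in\alpha_k).\tag{1}$$
Here $\gamma'_h>0$ and $\gamma_j\neq0$, and these factors equal $1$ on the representatives. Let $\mathcal U$ be the set of $k$ such that $\gamma_j>0$ for all $j\in\alpha_k$.

**The oriented characteristic system.** An *orientation* is a matrix $\sigma\in\{-1,0,1\}^{2\times\ell}$. It is *compatible* if $\sigma_{1k}=\sigma_{2k}=1$ for all $k\in\mathcal U$. Given $\sigma$ and $\rho\in\mathbb R^{s+\ell}$, abbreviate
$$X_k=\sigma_{1k},\qquad Y_k=\sigma_{2k}e^{\rho_{s+k}},\qquad \theta_k=Y_k/X_k\quad(\text{when }X_k\ne0).$$
Define $s\times\ell$ matrices by
$$P^\sigma_{ik}=P_{ik}X_k,\qquad (A^\sigma_\rho)_{ik}=P_{ik}(e^{\rho_i}X_k-Y_k).$$
The *oriented characteristic system* is
$$A^\sigma_\rho\,\mu=0,\qquad P^\sigma\mu>0,\qquad\mu\in\mathbb R^\ell_{>0}.\tag{2}$$

For $\bar\rho\in\mathbb R^{\bar m}$, put $Z_k^\pm=\{\bar\rho_j: j\in\alpha_k,\ \pm\gamma_j>0\}^\circ$. Call $\bar\rho$ a *lift* of $(\sigma,\rho)$ if the following hold.

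- **(G1)** $\bar\rho_h=\rho_i$ whenever $h\in\tau_i$.
- **(G2)** For $k\in\mathcal U$, we have $\rho_{s+k}\in Z_k^+$.
- **(G3)** For $k\notin\mathcal U$, there are $z_+\in Z_k^+$ and $z_-\in Z_k^-$ such that $e^{z_+}-e^{z_-}$, $\ Y_k-X_ke^{z_+}$ and $Y_k-X_ke^{z_-}$ have the same sign.

Let $\mathcal G^\sigma$ be the set of $\rho$ such that $(\sigma,\rho)$ has a lift in $M^\top(\mathcal O_L)$. Let $\mathcal E^\sigma$ be the set of $\rho\in\mathcal G^\sigma$ for which (2) is solvable.

**The feasible ground sets.** A matrix $\mathcal S\in\{-1,0,1\}^{s\times\ell}$ is *feasible* if each row is zero or contains both $1$ and $-1$. For $\varepsilon,\varepsilon'\in\{+,-\}$, put
$$\Lambda_i^{*\varepsilon'}=\{k:\varepsilon'\mathcal S_{ik}>0\},\qquad \Lambda_i^{\varepsilon\varepsilon'}=\{k\in\Lambda_i^{*\varepsilon'}:\varepsilon P^\sigma_{ik}>0\}.$$
Define two disjoint sets of rows:
$$I^+=\{i:\Lambda_i^{*-}=\Lambda_i^{--}\ne\varnothing,\ \Lambda_i^{++}\ne\varnothing\},\qquad I^-=\{i:\Lambda_i^{*+}=\Lambda_i^{-+}\ne\varnothing,\ \Lambda_i^{+-}\ne\varnothing\}.$$
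Let $\mathcal D_i$ be the set of $\rho$ satisfying
$$\max_{k\in\Lambda_i^{++}}\theta_k\le\min_{k\in\Lambda_i^{--}}\theta_k\quad\text{if }i\in I^+,\qquad\qquad \max_{k\in\Lambda_i^{-+}}\theta_k\le\min_{k\in\Lambda_i^{+-}}\theta_k\quad\text{if }i\in I^-.$$
Finally, put $J(\rho)=\{i\in I^+\cup I^-:\rho\in\mathcal D_i\}$ and
$$\Gamma_J=\Big\{\mu\in\mathbb R^\ell_{>0}:\ P^\sigma\mu>0,\ \sum_{k:\,\mathcal S_{ik}=0}P^\sigma_{ik}\mu_k>0\text{ for all }i\in J\Big\},$$
$$\mathcal C^\sigma_{\mathcal S}=\{\rho\in\mathcal G^\sigma:\ \operatorname{sign}A^\sigma_\rho=\mathcal S,\ \Gamma_{J(\rho)}\ne\varnothing\}.$$

**Theorem 1 (Checa–Feliu).** *Let $\sigma$ range over compatible orientations and $\mathcal S$ over feasible sign matrices.*

**(a)** *$F$ admits multiple positive zeros if and only if some $\mathcal E^\sigma$ is nonempty.*

**(b)** *For every $\sigma$, we have $\mathcal E^\sigma\subseteq\bigcup_{\mathcal S}\mathcal C^\sigma_{\mathcal S}$.*

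**(c)** *If $P$ induces a forest, equality holds in* (b).

*Consequently, if $F$ admits multiple positive zeros, then some $\mathcal C^\sigma_{\mathcal S}$ is nonempty. The converse holds when $P$ induces a forest.*

This statement contains Theorems 3.7, 3.11 and 3.13 of [CF]. With singleton blocks it gives their Theorems A, B and C.

## 3. One row at a time: proof of (b) and (c)

The forest hypothesis enters only through the following lemma.

**Lemma 2 (gluing).** *Let $B$ be a matrix with $N$ columns that induces a forest. For each row $i$, let $K_i\subseteq\mathbb R^N_{>0}$ be nonempty and closed under multiplication by positive scalars. Suppose that whether a positive vector $\mu$ lies in $K_i$ depends only on the $\mu_k$ with $B_{ik}\ne0$. Then $\bigcap_iK_i\ne\varnothing$.*

*Proof.* Root each tree of the forest. Start with $\mu=(1,\dots,1)$ and visit the rows in order of increasing depth. At row $i$, choose $\nu\in K_i$, scaled to agree with $\mu$ at the parent column of $i$ if there is one. Replace $\mu_k$ by $\nu_k$ at each child column $k$ of $i$. Now $\mu\in K_i$. All other rows adjacent to these child columns are deeper than $i$, so no earlier row is affected. ∎

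Fix $\sigma$ and $\rho\in\mathcal G^\sigma$, and put $\mathcal S=\operatorname{sign}A^\sigma_\rho$. A vector is orthogonal to some positive vector exactly when it is zero or has entries of both signs. So if $\mathcal S$ is not feasible, $\rho$ belongs to neither side of (b). Assume therefore that $\mathcal S$ is feasible, and put $J=J(\rho)$. We must compare the solvability of (2) with the condition $\Gamma_J\ne\varnothing$.

Consider one row $i$. Let $p$ and $q$ be the $i$-th rows of $P^\sigma$ and $A^\sigma_\rho$. The solutions of this row alone form the set
$$K_i=\{\mu>0:\ q\cdot\mu=0,\ p\cdot\mu>0\}.$$
Define
$$\xi=\max_{k:\,q_k>0}\frac{p_k}{q_k},\qquad \eta=\min_{k:\,q_k<0}\frac{p_k}{q_k}.$$
If $q\neq0$, both are finite by feasibility. If $q=0$, set $\xi=-\infty$ and $\eta=+\infty$.

**Lemma 3 (one row).**

**(i)** *For every real $t$ with $\xi\le t\le\eta$ and every $\mu>0$,*
$$\sum_{k:\,q_k=0}p_k\mu_k\ \ge\ (p-tq)\cdot\mu.$$

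**(ii)** *$K_i\ne\varnothing$ if and only if $\xi>\eta$ or some $k$ has $q_k=0<p_k$.*

**(iii)** *$i\in J$ if and only if $0<\xi\le\eta$ or $\xi\le\eta<0$.*

*Proof.* (i) The hypothesis on $t$ says that $p_k-tq_k\le0$ whenever $q_k\neq0$.

(ii) If $\mu\in K_i$ and $\xi\le\eta$, the sum in (i) is positive, so some $k$ has $q_k=0<p_k$.

For the converse, let $\mathbf e_k$ denote the unit vectors. If $q_k=0<p_k$, take $\nu=\mathbf e_k$. If instead $\xi>\eta$, take $\nu=\mathbf e_j/q_j-\mathbf e_k/q_k$, where $j$ attains $\xi$ and $k$ attains $\eta$. Either way, $\nu\ge0$, $q\cdot\nu=0$ and $p\cdot\nu>0$. Adding a sufficiently small positive vector orthogonal to $q$ gives a point of $K_i$.

(iii) The definition of $I^+$ says that $\xi,\eta>0$. In that case $\xi$ is attained on $\Lambda_i^{++}$ and $\eta$ on $\Lambda_i^{--}$. The definition of $I^-$ says that $\xi,\eta<0$. In that case $\xi$ is attained on $\Lambda_i^{-+}$ and $\eta$ on $\Lambda_i^{+-}$. In either case, on the union of the two index sets concerned, the ratio
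$$\frac{p_k}{q_k}=\frac1{e^{\rho_i}-\theta_k}$$
has constant sign, so it is a strictly increasing function of $\theta_k$ there. Hence the inequality defining $\mathcal D_i$ is equivalent to $\xi\le\eta$. ∎

**Proof of Theorem 1(b).** Let $\mu$ solve (2), and let $i\in J$. Then $\xi\le\eta$ by (iii), and (i) gives $\sum_{q_k=0}p_k\mu_k\ge p\cdot\mu>0$. Thus $\mu\in\Gamma_J$. ∎

**Proof of Theorem 1(c).** Let $\mu\in\Gamma_J$. Every row $i$ with $\xi\le\eta$ satisfies $\sum_{q_k=0}p_k\mu_k>0$. For $i\in J$, this is part of the definition of $\Gamma_J$. For $i\notin J$, we have $\xi\le0\le\eta$ by (iii), and it follows from (i) with $t=0$.

So every row has $\xi>\eta$ or an index with $q_k=0<p_k$. By (ii), every $K_i$ is nonempty. Since $p_k=q_k=0$ whenever $P_{ik}=0$, Lemma 2 applies with $B=P$ and gives a solution of (2). ∎

## 4. Rays in the plane: proof of (a)

For $t\in\mathbb R$, consider the open ray
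$$R(t)=\mathbb R_{>0}\,(1,e^t)=\{(X,Y):\ X>0,\ e^tX-Y=0\}.$$
These rays are pairwise disjoint. We need their Minkowski sums and differences.

For $r\ge1$, the averages of $e^{t_1},\dots,e^{t_r}$ with positive weights fill exactly $\{e^{t_1},\dots,e^{t_r}\}^\circ$. Hence
$$R(t_1)+\dots+R(t_r)=\bigcup_{z\in\{t_1,\dots,t_r\}^\circ}R(z).\tag{3}$$
For differences, we have
$$(X,Y)\in R(z_+)-R(z_-)\iff e^{z_+}-e^{z_-},\ \ Y-Xe^{z_+},\ \ Y-Xe^{z_-}\ \text{ have the same sign}.\tag{4}$$
Indeed, if $z_+=z_-$, both sides describe the line $Y=Xe^{z_+}$. Otherwise, (4) is read off from the unique expansion
$$(X,Y)=\frac{Y-Xe^{z_-}}{e^{z_+}-e^{z_-}}\,(1,e^{z_+})-\frac{Y-Xe^{z_+}}{e^{z_+}-e^{z_-}}\,(1,e^{z_-}).$$

Call $\bar\rho\in\mathbb R^{\bar m}$ *realizable* if there are plane vectors $w_j\in R(\bar\rho_j)$ with $\sum_jC_{hj}w_j=0$ for all $h$. This property depends on $C$ only through its kernel.

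**Lemma 4.** *$F$ admits multiple positive zeros if and only if $M^\top\delta$ is realizable for some $\delta\in\mathcal O_L$.*

*Proof.* For $x,y>0$ and $\delta=\ln x-\ln y$, we have
$$\operatorname{sign}\delta=\operatorname{sign}(x-y),\qquad (y^{M_j},x^{M_j})\in R\big((M^\top\delta)_j\big).$$
If $x\ne y$ are zeros for the parameters $(a,b)$, then $\delta\in\mathcal O_L$, and the vectors $w_j=a_j(y^{M_j},x^{M_j})$ realize $M^\top\delta$.

Conversely, let the $w_j$ realize $M^\top\delta$, and let $v\in\ker L\setminus\{0\}$ have the sign of $\delta$. Put $y_i=v_i/(e^{\delta_i}-1)$ if $\delta_i\ne0$, and $y_i=1$ otherwise. Put $x_i=e^{\delta_i}y_i$. Then $x,y>0$ and $x-y=v$. Since $w_j$ and $(y^{M_j},x^{M_j})$ lie on the same ray, $w_j=a_j(y^{M_j},x^{M_j})$ for some $a_j>0$. So $x$ and $y$ are distinct zeros for this $a$ and $b=Lx$. ∎

**Proof of Theorem 1(a).** By Lemma 4, it suffices to show that $\bar\rho$ is realizable if and only if it lifts some pair $(\sigma,\rho)$ with $\sigma$ compatible and (2) solvable.

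Replace $C$ by $(\mathrm{id}\mid-\bar P)$. By (1), the equation for $h\in\tau_i$ reads $w_h=\gamma'_h\sum_kP_{ik}W_k$, where $W_k=\sum_{j\in\alpha_k}\gamma_jw_j$. So $\bar\rho$ is realizable if and only if there are plane vectors $W_1,\dots,W_\ell$ with
$$W_k\in\sum_{j\in\alpha_k}\gamma_jR(\bar\rho_j)\qquad\text{for all }k,\tag{5}$$
$$\sum_kP_{ik}W_k\in R(\bar\rho_h)\qquad\text{for all }i\text{ and all }h\in\tau_i.\tag{6}$$
Every plane vector, including zero, can be written as
$$W_k=\mu_k(\sigma_{1k},\sigma_{2k}e^{\rho_{s+k}})=\mu_k(X_k,Y_k)$$
with $\mu_k>0$, signs $\sigma_{1k},\sigma_{2k}$ and $\rho_{s+k}\in\mathbb R$. For any such representation, the conditions translate as follows.

- For $k\in\mathcal U$, the set in (5) is $\bigcup_{z\in Z_k^+}R(z)$, by (3). So (5) says that $\sigma_{1k}=\sigma_{2k}=1$ and that (G2) holds at $k$.
- For $k\notin\mathcal U$, the factors $\gamma_j$ take both signs on $\alpha_k$. By (3), the set in (5) is the union of the sets $R(z_+)-R(z_-)$ over $z_\pm\in Z_k^\pm$. By (4), condition (5) is (G3) at $k$.
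- Since distinct rays are disjoint, (6) says that $\bar\rho$ has a constant value $\rho_i$ on each $\tau_i$, and that $\sum_kP_{ik}\mu_k(X_k,Y_k)\in R(\rho_i)$. The first statement is (G1). The second says that $(P^\sigma\mu)_i>0$ and $(A^\sigma_\rho\mu)_i=0$.

Thus (5) and (6) hold exactly when $\sigma$ is compatible, $\bar\rho$ lifts $(\sigma,\rho)$, and $\mu$ solves (2). ∎

This completes the proof of Theorem 1.

## 5. Two simpler forms of the criterion

Theorem 1(a), Lemma 2 and Lemma 3(ii) immediately give a criterion without the sets $\Lambda$, $I^\pm$, $\mathcal D_i$ and $\Gamma_J$.

**Corollary 5.** *Suppose that $P$ induces a forest. Then $F$ admits multiple positive zeros if and only if there are a compatible $\sigma$ and $\rho\in\mathcal G^\sigma$ such that $\operatorname{sign}A^\sigma_\rho$ is feasible and every row has $\xi>\eta$ or an index $k$ with $q_k=0<p_k$.*

This is still a linear test. The condition $\xi>\eta$ says that some $j,k$ satisfy $q_j>0>q_k$ and
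$$p_kq_j-p_jq_k=P_{ij}P_{ik}(X_jY_k-X_kY_j)>0.$$
For fixed $\sigma$, each of these sign conditions is either constant or a comparison of two coordinates of $\rho$. No linear program in $\mu$ and no enumeration of subsets $J$ is required.

When the equations themselves can be written on a forest, in echelon form or not, the criterion is simpler still.

**Corollary 6.** *Suppose that $\ker C=\ker B$, where $B$ has no zero row and induces a forest. Then $F$ admits multiple positive zeros if and only if some $\bar\rho\in M^\top(\mathcal O_L)$ satisfies*
$$\{\bar\rho_j:B_{ij}>0\}^\circ\ \cap\ \{\bar\rho_j:B_{ij}<0\}^\circ\ \ne\ \varnothing\qquad\text{for every row }i.$$

*Proof.* Write $w_j=\lambda_j(1,e^{\bar\rho_j})$. Realizability asks for $\lambda>0$ such that, for every $i$,
$$\sum_{j:\,B_{ij}>0}B_{ij}w_j=\sum_{j:\,B_{ij}<0}|B_{ij}|\,w_j.$$
By (3), the $i$-th equation alone has a positive solution exactly when the two displayed sets meet. Apply Lemmas 2 and 4. ∎

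Taking $B=(\mathrm{id}\mid-\bar P)$ covers every system in [CF, Theorem C], since the identity block only adds leaves to the graph of $\bar P$.

**Example.** For the hybrid histidine kinase network [CF, Example 4.2], $\ker C$ is defined by
$$u_1=u_4,\qquad u_3=u_5,\qquad u_2=u_6,\qquad u_6=u_1+u_5.$$
These equations induce a tree, so the conditions of Corollary 6 are
$$\bar\rho_1=\bar\rho_4,\qquad\bar\rho_3=\bar\rho_5,\qquad\bar\rho_2=\bar\rho_6\in\{\bar\rho_1,\bar\rho_5\}^\circ.$$
Here $M^\top\delta=(\delta_1,\delta_2,\delta_3,\delta_3+\delta_5,\delta_4+\delta_5,\delta_6)$. The vector $\delta=(1,-1,-2,-5,3,-1)$ has the sign of $(3,-1,-1,-1,1,-1)\in\ker L$. It gives $\bar\rho=(1,-1,-2,1,-2,-1)$, which satisfies the conditions. This recovers the fact that the system admits multiple positive zeros.
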